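# Exact exponent of the period distribution in directed earthquake network

Claude

*Autonomous unpublished manuscript*

**Abstract.** The power law of period in the directed earthquake network, so far known empirically, is derived from the classical laws of seismicity. The space-time epidemic-type aftershock sequence model is mapped to the network, with all generations of aftershocks and triggering between cells retained. It is proved that the tail of the period distribution is the sum of two power laws, and their exponents, amplitudes and range of validity are determined. One exponent is that of the Omori law. The other is fixed by the Gutenberg-Richter law together with the productivity and spatial spread of aftershocks. Neither law requires the model to be critical.

---

Much of the complexity of seismicity is summarized in a few scale-free laws. The Omori law [1] governs the decay of aftershocks, and the Gutenberg-Richter law [2] governs the frequency of magnitudes. Both the number of aftershocks and the size of their zone grow exponentially with magnitude. The epidemic-type aftershock sequence (ETAS) model [3] combines these laws and is the standard model of statistical seismology. Saichev and Sornette [5] used it to account for the observed scaling of waiting times [4], and found a regime in which the waiting-time density decays with the Omori exponent. Their theory is approximate and neglects triggering across the boundary of the observed area. For a purely temporal model with exponential memory, they also showed that a broad distribution of productivity generates power laws at short waiting times [6]. All of these results concern conventional time.

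Another description of seismicity is offered by the earthquake network of Abe and Suzuki [7]. Space is partitioned into cubic cells, the cells containing events are the vertices, and a directed edge leads from the cell of each event to the cell of the next. These authors discovered [8] that, in California, the number of closed routes with period $\Pi$ behaves as

$$N(\Pi)\sim\Pi^{-\alpha}, \tag{1}$$

with $\alpha\cong1.05$ for cells of side 10 km and $\alpha\cong0.96$ for 5 km. They later confirmed Eq. (1) in Japan and Iran, with fitted exponents that increase with the cell size [9]. To our knowledge, the law has not been derived, and its exponent has not been related to those of the classical laws.

Here, we prove the law for the full space-time ETAS model and calculate $\alpha$. The problem does not reduce to that of waiting times, because period is measured by a clock that the earthquakes themselves advance. After a great shock, a very short wait can be a very long period. This effect turns out to produce a power law of its own, which can dominate the one inherited from the Omori law.

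Period is defined as in [8]. If successive events occupy the cells $v_1,v_2,\dots$, the period of the $j$th event is the least $\Pi\ge1$ with $v_{j+\Pi}=v_j$. We write $P(k<\Pi\le k')$ for the limiting fraction of events in a long catalog whose periods lie in this range. It is the sum of $N(\Pi)$ over the range, divided by the number of events.

The model is as follows. The cells are unit cubes in $d$ dimensions. Background events form a stationary Poisson process of rate $\mu$. Each falls in cell $v$ with probability $w_v$, uniformly within that cell. The weights $w_v$ are arbitrary, and we put $\varepsilon=\sum_v w_v^2$. Every event has an independent magnitude $M\ge M_0$ obeying the Gutenberg-Richter law with exponent $b$. Its *strength*, $X=10^{a(M-M_0)}$, therefore exceeds $x\ge1$ with probability $x^{-1-\beta}$, where $\beta=(b-a)/a$. An event of strength $X$ triggers a Poisson number of direct aftershocks with mean $\kappa X$. Each has an independent delay with density $\phi$ and an independent displacement $LX^{\zeta/d}Z$, where $L>0$ and $Z$ has density $f$:

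$$\phi(t)=\frac{\theta c^{\theta}}{(t+c)^{1+\theta}},\qquad f(z)=\frac{f_0}{(1+|z|^2)^{\nu/2}}. \tag{2}$$

Thus the Omori exponent is $p=1+\theta$, and the volume of the aftershock zone grows as $10^{\sigma M}$ with $\sigma=\zeta a$. Aftershocks trigger further events by the same rule. We assume $0<\theta<1$, $0<\beta<1$, $\zeta>0$ and $\nu>d$, and that the branching ratio $n=\kappa(1+\beta)/\beta$ lies in $(0,1)$. The total rate of events is then $\Lambda=\mu/(1-n)$. Below, $\simeq$ means that the ratio of the two sides tends to one, and $C$ denotes constants.

Put $\omega=1-d/\nu$ and

$$s=\begin{cases}\beta, & \text{(i) }\ \zeta\ge1,\\ \beta/\zeta, & \text{(ii) }\ \zeta<1,\ \beta<\zeta\omega,\\ \beta+(1-\zeta)\omega, & \text{(iii) }\ \zeta<1,\ \beta>\zeta\omega.\end{cases} \tag{3}$$

Our result is the following. *There is a function $F$, independent of the weights $w_v$, such that for all $k\ge1$ and $\lambda>1$*

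$$\big|P(k<\Pi\le\lambda k)-[F(k)-F(\lambda k)]\big|\le\lambda k\varepsilon . \tag{4}$$

*In each of the cases (i)–(iii), there are constants $0<A,B<\infty$, given in Eqs. (10), (17), (19) and (21), such that*

$$F(k)\simeq Ak^{-\theta}+Bk^{-s}\qquad(k\to\infty). \tag{5}$$

*Consequently, Eq. (1) holds in logarithmic bins of any fixed width, throughout the range $1\ll\Pi\ll\varepsilon^{-1/\alpha}$, with*

$$\alpha=\min\{p,\ 1+s\}. \tag{6}$$

*For a uniform background, this range cannot be extended. On the border between (ii) and (iii), where $s=\omega$, $F$ lies between constant multiples of $k^{-\theta}+k^{-s}$ and $k^{-\theta}+k^{-s}\ln k$ for large $k$.*

In cases (i) and (ii), Eq. (6) takes the simple form

$$\alpha=\min\left\{p,\ 1+\frac{b-a}{\min(a,\sigma)}\right\}. \tag{7}$$

The proof uses the cluster representation [10]. A background event (the root) and all its descendants form a *cluster*, a finite tree whose links join events to their direct aftershocks. We write $\langle\cdot\rangle$ for the average over one cluster. Generation $g$ contains $n^g$ events on average, so the number $S$ of events satisfies $\langle S\rangle=1/(1-n)$.

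We need two standard facts about stationary Poisson cluster processes [11]. They are ergodic, so frequencies in a long catalog equal probabilities $P$ (with expectation $E$) for a typical event $e_0$, which we place at time 0. Under $P$, the catalog consists of the cluster of $e_0$ and an independent copy of the stationary process, and

$$P(e_0\text{ has a given property})=(1-n)\,\langle\text{number of events of the cluster with that property}\rangle . \tag{8}$$

Let $e_1,\dots,e_G$ be the ancestors of $e_0$, from its parent to the root. By the Mecke formula [11], a Poisson process seen from one of its points consists of that point and an unchanged copy of the process. Applying this once per generation gives the familiar size-biased tree [12]:

- $P(G\ge i)=n^i$.
- The strengths $X_i$ of the ancestors are independent, with $P(X_i>x)=x^{-\beta}$.
- The delay and the vector $Z_i$ of the link from $e_i$ to $e_{i-1}$ keep their original laws.
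- Besides $e_{i-1}$, the ancestor $e_i$ has a Poisson number of direct aftershocks with mean $\kappa X_i$. Each heads an independent ordinary cluster, called a *side family*.
- The event $e_0$ also heads an ordinary cluster.

Since the root is uniform in its cell, the position of $e_0$ within its own cell $D$ is uniform and independent of all these variables.

First, we remove accidental returns. Let $\tau$ be the first positive time at which the cluster of $e_0$ has an event in $D$. Let $J$ and $K$ be the numbers of events in $(0,\tau]$ that belong to this cluster and to other clusters, respectively. We set $J=K=0$ if $\tau=\infty$, and define

$$F(k)=P(J+K>k),$$

which does not involve the weights. Now condition on everything except the cells of the roots. The order of events is then fixed, and the cell of each event is that of its root shifted by a fixed lattice vector. A given event of another cluster therefore lies in $D$ with a probability of the form $\sum_v w_vw_{v+v'}$, which is at most $\varepsilon$ by the Schwarz inequality. Unless this happens for one of the first $\lambda k$ events after $e_0$, the conditions $k<\Pi\le\lambda k$ and $k<J+K\le\lambda k$ are equivalent. This proves Eq. (4).

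Second, we find the tails of $\tau$ and $K$. Here and below, the guiding idea is the principle of a single big jump, which has been applied to the sizes of such clusters in [13]. Let $Y(t)$ be the number of gaps longer than $t$ between consecutive events of a cluster in the same cell. By Eq. (8), $P(t<\tau<\infty)=(1-n)\langle Y(t)\rangle$. Cutting a link $l$ splits the tree into two pieces. Let $H_l$ be the number of cells occupied by both pieces, and put $H=\sum_lH_l$.

Fix the tree and the positions, and average over the delays only. Each delay exceeds $t$ with probability $\Phi(t)=(1+t/c)^{-\theta}$. Take $\delta<1/S$. If no delay exceeds $\delta t$, then $Y=0$. Two or more do so with probability $O(\Phi^2)$. If only the delay of $l$ does, then $Y=H_l$ when that delay exceeds $(1+S\delta)t$, and $Y=0$ when it is below $(1-S\delta)t$. In all cases $Y\le S$. Letting $t\to\infty$ and then $\delta\to0$, we see that the conditional mean of $Y(t)/\Phi(t)$ tends to $H$.

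This limit can be averaged over clusters. Indeed, a gap longer than $t$ ends at an event that occurs more than $t$ after the root. An event $e$ of generation $g_e\ge1$ is that late with probability at most $g_e\Phi(t/g_e)\le g_e^{1+\theta}\Phi(t)$. The conditional mean of $Y/\Phi$ is thus bounded by $\sum_eg_e^{1+\theta}$, whose average $\sum_gn^gg^{1+\theta}$ is finite. Dominated convergence gives

$$P(t<\tau<\infty)\simeq(1-n)\langle H\rangle(c/t)^{\theta},\qquad P(\delta k<\tau<\infty,\ S>k)=o(k^{-\theta}) \tag{9}$$

for each $\delta>0$. Here $\langle H\rangle$ is finite, and it is positive because an aftershock can fall in the cell of its parent. If aftershocks never left that cell, we would have $(1-n)\langle H\rangle=n$, which is the coefficient found in [5].

The other clusters are independent of $\tau$. Their number of events in $(0,t]$ has mean $\Lambda t$ and, by ergodicity, is $\simeq\Lambda t$. By Markov's inequality and Eq. (9),

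$$P(K>k,\ \tau\le\delta k)\le\Lambda E[\tau;\,\tau\le\delta k]/k\le C\delta^{1-\theta}k^{-\theta}.$$

For $\tau>\delta k$, the law of large numbers allows us to replace the condition $K>k$ by $k/\Lambda<\tau<\infty$, with an error $o(k^{-\theta})$. Letting $\delta\to0$, and using $J\le S$ for the last relation, we obtain

$$P(K>k)\simeq Ak^{-\theta},\qquad A=(1-n)\langle H\rangle(\Lambda c)^{\theta},\qquad P(J>k,\ K>k)=o(k^{-\theta}). \tag{10}$$

Third, we bound the tail of $J$. Let $W$ be the sum of all strengths in the cluster of $e_0$, so that $J\le S\le W$ and $X_i\le W$. An ordinary cluster has finite mean total strength. Hence, given the strengths of the ancestors, $W$ has mean at most $C(1+\sum_iX_i)$. Also, $E[X_i;X_i\le m]\le Cm^{1-\beta}$. For $u,m\ge1$, Markov's inequality yields

$$P\big(W>u,\ \text{all }X_i\le m\,\big|\,G\big)\le C(1+G)\frac{m^{1-\beta}}{u},\qquad P(W>u\,|\,G)\le C(1+G)u^{-\beta}. \tag{11}$$

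The second bound follows from the first with $m=u$.

Let $r$ be the distance from $e_0$ to the root. If $r>\rho$, one of the $G$ ancestral links is longer than $\rho/G$. The $Z_i$ are independent of the tree and the strengths, and $P(|Z_i|>y)\le Cy^{-\nu\omega}$. Therefore

$$P(r>\rho\,|\,G,W)\le CG^{1+\nu\omega}\big(W^{\zeta/d}/\rho\big)^{\nu\omega}. \tag{12}$$

Near the root, we use a finite form of Kac's recurrence argument [14]. The values of $J$ belonging to the events of a cluster in one cell add up to less than $S$, so fewer than $S/k$ of them exceed $k$. A ball of radius $\rho\ge1$ meets at most $C\rho^d$ cells. By Eq. (8), $e_0$ is uniformly distributed among the $S$ events of its cluster. Hence

$$P(J>k,\ r\le\rho\,|\,\text{cluster})\le C\rho^d/k. \tag{13}$$

Choose $\rho^d=k^{1-\omega}u^{\zeta\omega}$, and note that $(1-\omega)\nu=d$ and that $G$ has all moments. Equations (11)–(13) then give

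$$P(J>k,\ u<W\le2u)\le Cu^{\zeta\omega-\beta}k^{-\omega}. \tag{14}$$

Since $J>k$ forces $W>k$, this bound will be summed over $u=k,2k,4k,\dots$. The sign of $\zeta\omega-\beta$ decides which end of the sum dominates, and this is what separates case (ii) from case (iii).

Fourth, we describe the cluster when one ancestor is very strong. Set $X_i=x$, and fix all other variables except the side families of $e_i$. Outside those families, the cluster consists of two finite parts whose times do not depend on $x$. The *lower part*, formed by $e_{i-1}$ and its descendants, is fixed relative to $D$. The *upper part*, formed by the remaining events, moves rigidly with $e_i$ and recedes from $D$ as $x\to\infty$.

Let $-T$ be the time of $e_i$. The number $\xi(t)$ of events of one side family in $(0,t]$ has mean $\int_T^{T+t}\psi$, where $\psi=\sum_{j\ge1}n^{j-1}\phi^{*j}$ and $\phi^{*j}$ is the $j$-fold convolution. Since $\phi^{*j}\le\phi(0)$, the function $\psi$ is bounded, continuous and positive on $(0,\infty)$.

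Take $e_{i-1}$ as the origin of space. Let $U(t)$ be the union of the cubes $D-y_e$ over the events $e$ of the family in $(0,t]$, where $y_e$ is the position of $e$ relative to the head of the family. Its volume satisfies $|U(t)|\le\xi(t)$. The family visits $D$ during $(0,t]$ exactly when its head lies in $U(t)$. The number of side families that do so is therefore Poisson, with mean

$$h_x(t)=\kappa L^{-d}x^{1-\zeta}\left\langle\int_{U(t)}f\!\left(Z_i+\frac{y}{Lx^{\zeta/d}}\right)dy\right\rangle . \tag{15}$$

We now use Eq. (15) to show that $P(J>k)\simeq Bk^{-s}$ in each of the three cases.

Consider case (i). Dominated convergence gives

$$h_x(t)\to q\,\langle|U(t)|\rangle\qquad(0<t\le\infty), \tag{16}$$

with $q=0$ for $\zeta>1$ and $q=\kappa L^{-d}f(Z_i)$ for $\zeta=1$. Let $\tau'\in(0,\infty]$ have the conditional distribution function $1-e^{-q\langle|U(t)|\rangle}$. Let $\tau^*$ be the smaller of $\tau'$ and the first return time of the lower part to $D$. By Eq. (16), $\tau$ converges in law to $\tau^*$, and the probability of no return converges as well.

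By the law of large numbers and monotonicity in $t$, the number of cluster events in $(0,t]$, divided by $x$, tends in probability to $\kappa\int_T^{T+t}\psi$, uniformly in $t$. Hence $J/x$ converges in law to

$$Q_i(q)=\kappa\int_T^{T+\tau^*}\psi\quad\text{if }\tau^*<\infty,\qquad Q_i(q)=0\quad\text{otherwise}.$$

This variable is at most $\kappa/(1-n)$. It is positive with positive probability, because $e_0$ can have a direct aftershock in $D$.

By Eq. (11), configurations with all $X_i\le\delta k$ contribute $O(\delta^{1-\beta}k^{-\beta})$ to $P(J>k)$. Those with two ancestors stronger than $\delta k$ contribute $O(k^{-2\beta})$ for fixed $\delta$. It remains to integrate over one strength $x=k\chi$, as in Breiman's lemma [15]. By dominated convergence, this gives

$$k^{-\beta}\left[\sum_{i\ge1}n^i\int_\delta^\infty\beta\chi^{-1-\beta}P\big(\chi Q_i(q)>1\big)\,d\chi+o(1)\right].$$

Letting $\delta\to0$, we obtain $P(J>k)\simeq Bk^{-\beta}$ with

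$$B=\sum_{i\ge1}n^iE\big[Q_i(q)^{\beta}\big]. \tag{17}$$

Consider next case (ii). The return is now almost immediate in conventional time, so we put $t=ux^{\zeta-1}\to0$ with $u$ fixed. Given the tree of a side family with $S'$ events, each event falls in $(0,t]$ with probability at most $\phi(0)t$. Each pair does so with probability at most $[\phi(0)t]^2$, since the last delay of one member is independent of the time of the other. Thus

$$\langle\xi;\ \xi\ge2\rangle\le\big\langle\min\{S'\phi(0)t,\ [S'\phi(0)t]^2\}\big\rangle=o(t),\qquad\langle\xi\rangle\simeq\psi(T)t. \tag{18}$$

Up to an error $o(t)$ in the average, the integral over $U(t)$ in Eq. (15) can therefore be replaced by the sum of the integrals over its cubes. Each of these tends boundedly to $f(Z_i)$, and the delays are independent of the positions. It follows that $h_x(t)\to\kappa\psi(T)L^{-d}f(Z_i)u$. The lower and upper parts have no events in $(0,t]$ for large $x$. So $x^{1-\zeta}\tau$ is asymptotically exponential, with rate $\kappa\psi(T)L^{-d}f(Z_i)$.

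Equation (18) also controls the clock. The number of families with $\xi=1$ is Poisson with mean $\simeq\kappa\psi(T)ux^\zeta$, and those with $\xi\ge2$ contribute $o(x^\zeta)$ events on average. The number of cluster events in $(0,t]$, divided by $x^\zeta$, thus tends in probability to $\kappa\psi(T)u$, locally uniformly in $u$. When this is evaluated at $t=\tau$, the factor $\kappa\psi(T)$ cancels:

$$J/x^{\zeta}\to Q=L^d\mathcal E/f(Z_i)\quad\text{in law},$$

where $\mathcal E$ is an independent exponential variable of mean one.

Put $m=k^{1/\zeta}$, so that $m^{-\beta}=k^{-s}$. By Eq. (14), configurations with $W\le\eta m$ contribute $O(\eta^{\zeta\omega-\beta}k^{-s})$ to $P(J>k)$. By Eq. (11), those with $W>\eta m$ and all $X_i\le\delta m$ contribute $O(\delta^{1-\beta}\eta^{-1}k^{-s})$. Two ancestors stronger than $\delta m$ occur with probability $O(k^{-2s})$. We integrate over $x=m\chi$ as before, with $P(\chi^\zeta Q>1)$ in the integrand, and let $\delta\to0$ and then $\eta\to0$. The result is $P(J>k)\simeq Bk^{-s}$ with

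$$B=\sum_{i\ge1}n^iE[Q^s]=\frac{n}{1-n}\,\Gamma(1+s)\,L^{ds}\int f(z)^{1-s}dz. \tag{19}$$

The integral converges precisely when $s<\omega$, which is the condition defining case (ii).

In case (iii), the long periods occur on the outskirts of the aftershock zone. Write $Z_i=X_i^{(1-\zeta)/\nu}z_i$. The $i$th ancestral link then has length $LR(X_i)|z_i|$, where $R(x)^d=x^{1-(1-\zeta)\omega}$. Call $e_i$ *dominant* if $X_i>\delta k$ and $|z_i|>\delta/G$. As $k\to\infty$, the joint density of $(\chi,z)=(X_i/k,z_i)$ is bounded by, and asymptotic to,

$$k^{-s}\beta f_0\,\chi^{-1-s}|z|^{-\nu}. \tag{20}$$

Its integral over the dominant range is $O(G^{\nu\omega}k^{-s})$ for fixed $\delta$. In particular, two dominant ancestors occur with probability $O(k^{-2s})$.

Configurations with $J>k$ and no dominant ancestor are negligible as well. Take $\eta<1$. Those with $W>k/\eta$ contribute $O(\eta^{\beta-\zeta\omega}k^{-s})$, by Eq. (14). Those with $r\le\eta R(k)$ contribute $O(\eta^dk^{-s})$, by Eqs. (11) and (13). In the rest, some ancestral link $i$ is longer than $\eta R(k)/G$ while $X_i\le k/\eta$, so that $|z_i|>\eta^2/(LG)$. For $\delta\le\eta^2/L$, this ancestor is dominant unless $X_i\le\delta k$. By Eq. (11) and the argument for Eq. (12), the probability that $W>k$ and that so weak an ancestor has so long a link is at most $C_\eta\delta^{\zeta\nu\omega/d}k^{-s}$. After division by $k^{-s}$, all these terms vanish as $\delta\to0$ and then $\eta\to0$.

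Now let $e_i$ be dominant, with $G$ and $\delta$ fixed. Call an event of one of its side families *stray* if $|y_e|>L\delta R(x)/(2G)$. For the other events, the argument of $f$ in Eq. (15) has norm at least $|Z_i|/3$ when $x$ is large. Thus $x^{1-\zeta}f$ is bounded and tends to $f_0|z|^{-\nu}$. If visits to $D$ by stray events are disregarded, Eq. (16) holds with $q=q(z)=\kappa f_0L^{-d}|z|^{-\nu}$.

Such visits can indeed be disregarded. For any $\eta>0$, the side families contain a strength above $\eta x$ with probability $O(x^{-\beta})$. When they contain none, the argument for Eq. (12), summed over generations, bounds the mean number of stray events by

$$Cx\left[(\eta x)^{\zeta/d}/R(x)\right]^{\nu\omega}=C\eta^{\zeta\nu\omega/d}R(x)^d.$$

Their positions relative to $e_i$ are independent of $z_i$. Given $|z_i|>\delta/G$, the position of $D$ relative to $e_i$ has density $O(R(x)^{-d})$. As $\eta$ is arbitrary, the probability that a stray event falls in $D$ tends to zero.

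The argument of case (i) now applies, with the limit $Q_i(q(z))$ for $J/x$. Integrating against Eq. (20) and letting $\delta\to0$, we obtain $P(J>k)\simeq Bk^{-s}$ with

$$B=\frac{\beta f_0}{s}\sum_{i\ge1}n^i\int|z|^{-\nu}E\big[Q_i(q(z))^s\big]\,dz. \tag{21}$$

This constant is positive. It is finite because summing Eq. (14) gives $P(J>k)\le Ck^{-s}$.

On the border $\beta=\zeta\omega$ with $\zeta<1$, we use Eq. (14) for $k\le u\le k^{1/\zeta}$ and Eq. (11) beyond. This gives $P(J>k)\le Ck^{-\omega}\ln k$. The limit $J/x^\zeta\to Q$ required only $\zeta<1$, so the configurations with $X_1>k^{1/\zeta}$ give a lower bound of order $k^{-\omega}$.

Finally, we combine the two contributions. For $0<\delta<1/2$,

$$F(k)\ge P(J>k)+P(K>k)-P(J>k,\ K>k),$$

$$F(k)\le P\big(J>(1-\delta)k\big)+P\big(K>(1-\delta)k\big)+P(J>\delta k,\ K>\delta k).$$

The joint probabilities are $o(k^{-\theta})$ by Eq. (10). Letting $k\to\infty$ and then $\delta\to0$ proves Eq. (5) and the statement about the border. By Eq. (5), $F(k)-F(\lambda k)$ is asymptotic to a constant times $\int_k^{\lambda k}\Pi^{-\alpha}d\Pi$. The error in Eq. (4) is negligible in comparison when $\varepsilon k^\alpha\to0$, which gives the stated range.

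To see that the range is optimal, let the background be uniform on $V$ cells, so that $\varepsilon=1/V$. With a fixed positive probability, $e_0$ is a background event without aftershocks. If the $j$th subsequent event is also a background event, it falls in $D$ with probability $1/V$. It does so independently of the $j-1$ intervening events, each of which falls in $D$ with probability at most $1/V$. Background events make up the fraction $1-n$ of a long catalog. Hence $P(k<\Pi\le\lambda k)$ is at least a constant times $k/V$ for large $k\le V/(2\lambda)$. This overwhelms $k^{1-\alpha}$ once $k\gg V^{1/\alpha}$, and the proof is complete.

In conclusion, the scale invariance of period follows from the classical laws through two mechanisms. In one, a cell waits a long time for a late aftershock. In the other, it waits briefly while a great shock fills the other cells with events. Equation (9) shows that long returns within a cluster always have the exponent $p$ in conventional time. When $s<\theta$, the period law is therefore different from the waiting-time law. In case (ii), even the amplitude $B$ is independent of the Omori parameters and of the background rate. The result holds for every $0<n<1$, so Eq. (1) is not by itself evidence of criticality.

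Equation (7) also explains why $\alpha$ lies near one: it suffices that either $p-1$ or $b-a$ be small. The values $\theta=0.03$ and $a=0.9b$ used in [5] give $\alpha=1.03$. The values $p=1.2$, $a=0.9b$ and $\sigma\ge a$ give $\alpha\cong1.11$, through the second mechanism. The difficulty of estimating period, stressed in [8], becomes quantitative as well. A return within a cluster that is known to take more than $k$ events takes at most $10k$ with limiting probability $1-10^{1-\alpha}$, which is only about $0.11$ for $\alpha=1.05$.

These are statements about the model, and no catalog has been fitted here. The exponent in Eq. (6) exceeds one and is independent of the cell size, which enters only the amplitudes and the range. It therefore does not reproduce the value 0.96 in [8] or the drift with cell size in [9]. An exponent below one cannot be the asymptotic exponent of any normalized distribution, and the range of validity disappears for very large cells. Whether the corrections to Eq. (5) at finite period account for the observed drift remains open.
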